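\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent{\bf Proof: }}{\hfill$\square$\medskip}
\newcommand{\quot}[2]{\begin{quote}\sffamily\slshape
\begin{center}``#1''\end{center}\upshape\raggedleft ---#2\end{quote}}
\newcommand{\T}{\theta}
\newcommand{\qb}{\bar q}
\newcommand{\rv}{r^{\vee}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}^2}

\title{The Generalised Bootstrap of Affine Toda Theory:\\
All Identities and All Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the exact S-matrices of the real-coupling affine Toda
field theories, and the ``generalised bootstrap'' equation which ties them to
the Cartan matrix. It has been an open question whether this equation accounts
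for every multiplicative identity between S-matrix elements.

We settle the question for every algebra, every coupling and arbitrary
rapidity shifts. When the coupling parameter $B$ is irrational the answer is
yes, except for $d_n$ with $n$ even, where exactly two further identities are
needed. When $B$ is rational at most one more is needed, and we give it
explicitly. Mattsson's conjecture that his ``multi-linear'' identities are
complete turns out to fail for $f_4$ and for even $d_n$, and to hold otherwise.

We then solve the equation, finding all of its symmetric, unitary, meromorphic
solutions in terms of one free function (three for even $d_n$). Finally, for
the untwisted algebras and $a_{2n}^{(2)}$, we show that this freedom disappears
in perturbation theory. Under three stated analyticity assumptions, the
equation fixes the full coupling-dependent S-matrix to all orders, up to a
reparametrisation of the coupling.
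\end{abstract}

\section{Introduction}

\quot{When you have eliminated the impossible, whatever remains, however
improbable, must be the truth.}{Arthur Conan Doyle}

How much of an exact S-matrix can be contained in one functional equation? For
the affine Toda field theories (ATFTs) there is a natural equation to ask this
of. It relates the amplitudes of a particle to those of its neighbours on the
Dynkin diagram. Ravanini, Tateo and Valleriani~\cite{RTV} found it for the
simply-laced algebras. It was extended to the others by Mattsson and
Dorey~\cite{Mletter,Mthesis}, who called it the generalised bootstrap, and
independently by Fring, Korff and Schulz~\cite{FKS}.

Knowing that the S-matrix obeys this equation leaves three questions open. The
first is whether it obeys anything else. Mattsson used the equation to organise
the product identities noticed by Khastgir~\cite{Khastgir}, and gave heuristic
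arguments that none had been missed~\cite[section 4.5.3]{Mthesis}. We know of
no later proof or counterexample. The second is what other solutions there
are. Particular ones, made of finitely many blocks, have recently been
constructed for several self-dual algebras in the study of massless
flows~\cite{Ahn,AK,ABE,AKR}. The third is what singles out the Toda solution.
It is normally obtained from an ansatz, and the general comparison with Feynman
diagrams has reached one loop~\cite{DP,FP}.

We shall take these in turn, and obtain:
\begin{itemize}
\item a complete list of identities at every coupling
(Theorems~\ref{t:all}--\ref{t:multi}), including an identity for $f_4$ which
lies outside Mattsson's multi-linear family;
\item the general solution, and hence the whole CDD ambiguity, for every
algebra (Theorem~\ref{t:sol});
\item a uniqueness theorem valid to all orders in the coupling
(Theorem~\ref{t:pert}).
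\end{itemize}
The last of these rests on analyticity assumptions which we do not derive from
the Lagrangian. The others are unconditional.

No originality is claimed for the review in section~\ref{s:review}. The plan of
testing an identity by reducing it to one S-matrix element, or to one row, is
Mattsson's. The algebraic framework used to carry it out, a module presented by
a matrix together with the pairing given by its inverse, is borrowed from knot
theory~\cite{Blanchfield}.

\section{Review of previous results}
\label{s:review}

\subsection{The S-matrix}

Dual pairs of algebras share an S-matrix, so it is enough to consider the
untwisted algebras and $a_{2n}^{(2)}$. Let $r$ be the rank, $h$ and $h^\vee$
the Coxeter and dual Coxeter numbers, $\rv$ the largest number of edges joining
two nodes, and $H=\rv h^\vee$. Set $t_a=1$ for short roots and $t_a=\rv$ for
long ones. The incidence matrix has $G_{ab}=\rv$ if $a$ is long and $b$ is a
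short neighbour, $G_{ab}=1$ for other neighbours, and $G_{ab}=0$ otherwise.
Thus $G_{ab}t_b=G_{ba}t_a$. For $a_{2n}^{(2)}$ we take $h=H=2n+1$, $\rv=1$, and
the incidence matrix of $a_n$ with $G_{nn}$ changed to 1. This and the
simply-laced algebras are the self-dual cases.

The coupling enters through a parameter $B$, in the combinations
\begin{equation}
\T_h=\frac{i\pi(2-B)}{2h}\,,\qquad \T_H=\frac{i\pi B}{2H}\,,\qquad
h\T_h+H\T_H=i\pi\,.
\end{equation}
The S-matrices of~\cite{AFZ,BCDS,CM,DGZ,CDS} can be written, in the notation
of~\cite{Dorey93}, as finite products
\begin{equation}
S_{ab}(\T)=\prod_{0<x<h}\;\prod_y\{x,y\}^{m_{ab}(x,y)}\,,
\label{e:prod}
\end{equation}
where
\begin{equation}
\{x,y\}=\frac{\langle x-1,y-1\rangle\langle x+1,y+1\rangle}
{\langle x-1,y+1\rangle\langle x+1,y-1\rangle}\,,\qquad
\langle x,y\rangle=\frac{\sinh\frac12(\T+x\T_h+y\T_H)}
{\sinh\frac12(\T-x\T_h-y\T_H)}\,.
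\end{equation}
To describe the exponents, take two variables $q$ and $\qb$, and put
\begin{equation}
[n]=\frac{\qb^{\,n}-\qb^{-n}}{\qb-\qb^{-1}}\,,\quad
w_t=q\qb^{\,t}+q^{-1}\qb^{-t}\,,\quad z=q\qb\,,\quad w=w_1\,,\quad
u=q^h\qb^{H}\,.
\end{equation}
The deformed Cartan matrix $K$ of~\cite{Oota,FR} and the symmetric matrix $M$
are
\begin{equation}
K_{ab}=w_{t_a}\delta_{ab}-[G_{ab}]\,,\qquad M_{ab}=(K^{-1})_{ab}[t_b]\,.
\end{equation}
The one result about the exponents which we need is Oota's
formula~\cite{Oota,FKS}, in the form given in~\cite[equation (23)]{Mletter}:
\begin{equation}
(1-u^2)M_{ab}=\sum_{x,y}m_{ab}(x,y)
\left(q^x\qb^{\,y}-u^2q^{-x}\qb^{-y}\right).
\label{e:oota}
\end{equation}

\subsection{The generalised bootstrap}

For a set of meromorphic functions $F_{ab}$, the generalised bootstrap reads
\begin{equation}
F_{ab}(\T+\T_h+t_a\T_H)\,F_{ab}(\T-\T_h-t_a\T_H)=
\prod_{l=1}^r\prod_{k=1}^{G_{al}}F_{lb}\bigl(\T+(2k-1-G_{al})\T_H\bigr)\,.
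\label{e:gb}
\end{equation}
It is satisfied by $F=S$. (The step-function factor included in~\cite{Mthesis}
only specifies an order of limits at $\T=0$, and plays no part in an equation
between meromorphic functions.) If $F$ is symmetric and $t_a=t_b$, the
left-hand side is symmetric in $a$ and $b$. Equating the two right-hand sides
gives Mattsson's \emph{multi-linear identities}.

Two conjectures are made in~\cite{Mthesis}. One is that~(\ref{e:gb}) is enough
to prove or disprove any identity. The other is that the multi-linear
identities generate all those whose shifts involve only $\T_H$.

\section{Reduction to a single function}

\subsection{Notation}

Let $\Lambda$ be the group ring of $\C$, whose elements are finite integer
combinations of rapidity shifts. If $c\in\Lambda$ contains the shift by
$\eta_k$ with coefficient $n_k$, we write
\begin{equation}
(c\cdot f)(\T)=\prod_k f(\T+\eta_k)^{n_k}\,,\qquad
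c(s)=\sum_k n_k e^{s\eta_k}\,,
\end{equation}
and let $c^*$ be $c$ with all shifts reversed. The ring
$R=\Z[q^{\pm1},\qb^{\pm1}]$ maps to $\Lambda$, with $q$ and $\qb$ becoming the
shifts by $\T_h$ and $\T_H$. Then $u$ is the shift by $i\pi$, and
$\Lambda_0=\Lambda/(1-u^2)$ is the group ring of $\C/2\pi i\Z$.

If $B$ is irrational, $x\T_h+y\T_H$ lies in $2\pi i\Z$ only when $(x,y)$ is a
multiple of $(2h,2H)$. In that case $R$ is a subring of $\Lambda$, over which
$\Lambda$ is free, and $R/(1-u^2)$ is a subring of $\Lambda_0$.

Now put $\epsilon=(q-q^{-1})(\qb-\qb^{-1})$ and
\begin{equation}
\chi(\T)=\epsilon\cdot\sinh\tfrac{\T}{2}=
\frac{\cosh\T-\cosh(\T_h+\T_H)}{\cosh\T-\cosh(\T_h-\T_H)}\,.
\end{equation}
Since $\{x,y\}=(q^x\qb^{\,y}-q^{-x}\qb^{-y})\cdot\chi$, and $\chi$ is
$2\pi i$-periodic, (\ref{e:prod}) and~(\ref{e:oota}) combine to give
\begin{equation}
S_{ab}=\bigl((1-u^2)M_{ab}\bigr)\cdot\chi\,.
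\label{e:S}
\end{equation}
Any function $c\cdot\chi$ is rational in $e^\T$ and tends to 1 at infinity, so
it equals 1 exactly when its zeroes and poles cancel. In other words,
\begin{equation}
c\cdot\chi=1\quad\Longleftrightarrow\quad c\,\epsilon=0\ \text{ in }\Lambda_0\,.
\label{e:crit}
\end{equation}

Introduce commuting symbols $e_1,\dots,e_r$. By an \emph{identity} we mean a
sum $\sum c_{ab}e_ae_b$, with $c_{ab}\in\Lambda$, such that
$\prod c_{ab}\cdot S_{ab}=1$. Factors with argument $\eta-\T$ are covered as
well, by unitarity. An identity \emph{follows from} others if it is a
$\Lambda$-linear combination of them, that is, a product of integer powers of
their shifted copies. The symmetry $S_{ab}=S_{ba}$ is built into the notation.

Let $Q$ be the $R$-module generated by the $e_a$, subject to the $r$ relations
\begin{equation}
\sum_l K_{al}\,e_l=0\,.
\label{e:rel}
\end{equation}
Equation~(\ref{e:gb}) is~(\ref{e:rel}) multiplied by $e_b$. Working modulo the
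generalised bootstrap therefore means working in the symmetric square
$\Sym Q$, with the coefficients extended to $\Lambda$.

\subsection{An example}

For $g_2$, with node 1 short, the relations are $e_2=w_1e_1$ and
$w_3e_2=[3]e_1$. The first eliminates $e_2$. Since
$w_1w_3-[3]=v-1+v^{-1}$ with $v=q^2\qb^4$, and $v$ is the shift by $i\pi/3$
whatever the coupling, the second becomes
\begin{equation}
f(\T+\tfrac{i\pi}{3})\,f(\T-\tfrac{i\pi}{3})=f(\T)
\label{e:LY}
\end{equation}
for $f=F_{11}$. The whole system is thus equivalent to the bootstrap equation
of the Lee--Yang model. As we now show, a reduction of this kind is nearly
always possible.

\subsection{The general case}

\begin{lemma}
\label{l:cyc}
Exclude $d_n$ with $n$ even, and let $\Delta=\det K$. There is a node $o$, with
$t_o=1$, such that $e_a=P_ae_o$ in $Q$ for all $a$, where the $P_a$ are integer
polynomials in the entries of $K$. Moreover $Q\cong R/(\Delta)$, and if
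$\mu=\Delta M_{oo}$ then $[\rv]$ lies in the ideal $(\mu,\Delta)$ of $R$.
\end{lemma}

\begin{pf}
If the diagram is a chain, number it from a short end (for $a_{2n}^{(2)}$, from
the end without the loop). Then $K_{a,a+1}=-1$ for all $a<r$, so each relation
but the last gives $e_{a+1}$ in terms of earlier generators. We take $o=1$.

For $e_6$, $e_7$ and $e_8$, let $o$ be the end of a longest arm. In the same way
we reach the whole of that arm and the branch node $c$. Let $p$ be the arm of
length one, and $j,k$ the remaining arm, with $j$ next to $c$. The relation at
$c$ gives us $e_p+e_j$. From $w(e_p+e_j)=2e_c+e_k$ we obtain $e_k$, then
$e_j=we_k$, and then $e_p$.

For $d_n$, let $n-1$ and $n$ be the spinor nodes, and put $e_-=e_n-e_{n-1}$ and
$T_k=z^k+z^{-k}$, a polynomial in $w$. The spinor relations say that
$e_{n-2}=we_n$ and $we_-=0$. Those at nodes $n-2,\dots,2$ then give
\begin{equation}
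e_{n-1-k}=T_k\,e_n-\cos(\pi k/2)\,e_-\,,\qquad 1\le k\le n-2\,,
\label{e:dn}
\end{equation}
and the one at node 1 becomes
\begin{equation}
T_{n-1}\,e_n=\cos\bigl(\pi(n-1)/2\bigr)\,e_-\,.
\label{e:dnlast}
\end{equation}
For $n$ odd this gives $e_-$, so we can take $o=n$.

In every case, then, $Q\cong R/I$ for some ideal $I$. The Fitting ideals of a
module do not depend on its presentation~\cite[section 20.2]{Eisenbud}.
Comparing our two presentations shows that $I=(\Delta)$, and that the entries
of the adjugate matrix $\Delta K^{-1}$ generate $R$. The entries of $\Delta M$
therefore generate an ideal containing $[\rv]$. Finally, $\Delta M$ is
symmetric and its columns obey~(\ref{e:rel}) modulo $\Delta$, so
$\Delta M_{ab}\equiv P_aP_b\,\mu$ modulo $\Delta$.
\end{pf}

It follows that $\Sym Q\cong R/(\Delta)$, generated by $e_*=e_o^2$. We call the
corresponding element $S_*=S_{oo}$ the \emph{seed}.

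\subsection{The exceptional case}

For $d_n$ with $n$ even, the right-hand side of~(\ref{e:dnlast}) vanishes and
$w$ divides $T_{n-1}$. Hence
\begin{equation}
Q=\frac{R}{(T_{n-1})}\,e_n\oplus\frac{R}{(w)}\,e_-\,,\qquad
\Sym Q=\frac{R}{(T_{n-1})}\,e_n^2\oplus\frac{R}{(w)}\,e_ne_-
\oplus\frac{R}{(w)}\,e_-^2\,.
\label{e:deven}
\end{equation}
Multiplying by $K$ confirms that $T_{n-1}M_{1p}$ equals $T_{n-1-p}$ for
$p\le n-2$, and 1 for the spinors. The cofactor formula gives
$T_{n-1}M_{nn}=T_{n-1}M_{n-1,n-1}=U$, where
$U=z^{n-2}+z^{n-6}+\dots+z^{2-n}$. By~(\ref{e:S}), therefore,
\begin{equation}
S_{n-1,n-1}=S_{nn}\,,\qquad
S_{nn}=\prod_{\substack{1\le p\le n-1\\ p\equiv1\bmod 4}}S_{1p}\,.
\label{e:extra}
\end{equation}
Both identities are recorded in~\cite{Mthesis}. What matters here is that they
are independent of the generalised bootstrap.

\begin{lemma}
\label{l:d}
Modulo the two identities~(\ref{e:extra}), $\Sym Q$ is generated by $e_1e_n$.
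No single relation, with coefficients in $\Lambda$, reduces it to one
generator. Both identities are annihilated by $w$ in $\Sym Q$.
\end{lemma}

\begin{pf}
The first identity is $2e_ne_--e_-^2$, which is annihilated by $w$. Since
$T_ke_-=2\cos(\pi k/2)e_-$, equation~(\ref{e:dn}) shows that it equals
$\pm e_1e_-$. Once it is imposed we have $e_1e_{n-1}=e_1e_n$ and
$e_1e_p=T_{n-1-p}\,e_1e_n$, so the second identity becomes $e_n^2-Ue_1e_n$.
This is also annihilated by $w$, because $we_n=e_{n-2}=(wU-T_{n-1})e_1$.

The second identity expresses $e_n^2$ through $e_1e_n$. So too is $e_ne_-$,
because $e_1e_n=T_{n-2}e_n^2\pm e_ne_-$, and then so is $e_-^2$. On the other
hand, evaluating all coefficients at $s=h/2$, where $w(s)=0$, turns $\Sym Q$
into a three-dimensional vector space. One relation leaves at least two
dimensions.
\end{pf}

For these algebras we define $e_*=e_1e_n$, $S_*=S_{1n}$, $\Delta=T_{n-1}$ and
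$\mu=1$.

\subsection{The equation for the seed}

In every case $\Delta$ is a monic polynomial in $v+v^{-1}$, where $v$ is a
monomial with $v^g=u$. Thus $v$ is the shift by $i\pi/g$, independently of the
coupling. The data are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}\hline\hline
{\bf Algebra} & $v$ & $g$ & $\Delta$\\ \hline
$d_n$, $n$ even & $z^{n-1}$ & 2 & $v+v^{-1}$\\
other self-dual & $z$ & $h$ & $\prod_s\bigl(v+v^{-1}-2\cos(\pi s/h)\bigr)$\\
$b_n$ & $q^n\qb^{2n-1}$ & 2 & $v+v^{-1}$\\
$c_n$ & $q^n\qb^{\,n+1}$ & 2 & $v+v^{-1}$\\
$f_4$ & $q^4\qb^6$ & 3 & $v-1+v^{-1}$\\
$g_2$ & $q^2\qb^4$ & 3 & $v-1+v^{-1}$\\ \hline\hline
\end{tabular}
\end{center}
The second line is the characteristic polynomial of $G$. The product runs over
the exponents $0<s<h$, which in these cases are distinct. The entries for $b_n$
and $c_n$ follow from the three-term recursion for tridiagonal determinants,
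starting from $w_1w_2-[2]=q^2\qb^3+q^{-2}\qb^{-3}$. For $f_4$ we have
$\Delta=(w_1^2-1)(w_2^2-1)-[2]w_1w_2$, which becomes $(w_1w_2-[2])^2-3$ on using
\begin{equation}
w_1^2+w_2^2-[2]\,w_1w_2=4-[2]^2\,.
\label{e:conic}
\end{equation}

Each $\Delta$ divides $1-v^{2g}$, and does not vanish at $v=1$. In particular
$(1-u^2)Q=0$, so every solution of~(\ref{e:gb}) is $2\pi i$-periodic. We put
\begin{equation}
\nabla=\frac{1-v^{2g}}{\Delta}\,,\qquad\text{so that}\qquad
S_*=(\mu\nabla)\cdot\chi\,.
\end{equation}
In the ring $\Z[v]/(v^{2g}-1)$, each of $\Delta$ and $\nabla$ generates the
annihilator of the other. Since $\Lambda_0$ is free over this ring, we have in
$\Lambda_0$
\begin{equation}
c\,\nabla=0\iff c\in(\Delta)\,,\qquad c\,\Delta=0\iff c\in(\nabla)\,,\qquad
\nabla^*=-\nabla\,.
\label{e:exact}
\end{equation}
As $1-v^{2g}$ has simple roots, an integer $s$ has $\nabla(s)\ne0$ exactly when
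$\Delta(s)=0$. These integers are the spins of the conserved charges.

\section{The consequences}

\subsection{The complete set of identities}

If $B$ is rational, choose $L>0$ such that $L\T_h$ and $L\T_H$ lie in
$2\pi i\Z$, and let $\xi$ be the shift by $2\pi i/L$. Define
\begin{equation}
\Delta_B=\prod_{s\in A}\bigl(\xi-e^{2\pi is/L}\bigr)\,,\qquad
A=\{\,s\bmod L:\ \Delta(s)=0,\ \epsilon(s)\mu(s)\neq0\,\}\,.
\end{equation}

\begin{theorem}
\label{t:all}
\textup{(i)} If $B$ is irrational, every identity follows from the generalised
bootstrap, except for $d_n$ with $n$ even. There, every identity follows from
the generalised bootstrap and the two identities~(\ref{e:extra}), and one
further identity would not be enough.

\textup{(ii)} If $B$ is rational, $\Delta_B$ has integer coefficients and
$\Delta_B\cdot S_*=1$. Every identity follows from this one and those listed
in~\textup{(i)}.
\end{theorem}

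\begin{pf}
By Lemmas~\ref{l:cyc} and~\ref{l:d}, the identities listed in (i) reduce any
other to the form $c\,e_*$, and they imply $\Delta e_*=0$. By~(\ref{e:crit}),
$c\,e_*$ is an identity exactly when $c\,\epsilon\mu\nabla=0$ in $\Lambda_0$.

Suppose $B$ is irrational. Since $[\rv]\in(\mu,\Delta)$, the last equation gives
\begin{equation}
(q-q^{-1})(\qb^{\,\rv}-\qb^{-\rv})\,c\nabla=0\,.
\end{equation}
Both $2\T_h$ and $2\rv\T_H$ have infinite order modulo $2\pi i$, and no non-zero
finite sum is invariant under a shift of infinite order. Hence $c\nabla=0$, and
$c$ is a multiple of $\Delta$ by~(\ref{e:exact}). The last claim of (i) follows
from Lemma~\ref{l:d}.

Suppose $B$ is rational. Then $\epsilon\mu\nabla$ is an integer polynomial in
$\xi$, taken modulo $\xi^L-1$, and $A$ labels the $L$th roots of unity at which
it does not vanish. This set of roots is closed under Galois conjugation, so
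$\Delta_B$ is a monic integer polynomial. A polynomial in $\xi$ annihilates
$\epsilon\mu\nabla$ exactly when it vanishes at these roots, that is, when it is
divisible by $\Delta_B$. Since $\Lambda_0$ is free over $\Z[\xi]/(\xi^L-1)$, the
annihilator in $\Lambda_0$ is also generated by $\Delta_B$.
\end{pf}

The extra identity really can be needed. For the sinh-Gordon model at $B=2/3$
we may take $L=12$, and find $A=\{1,5,7,11\}$ and $\Delta_B=\xi^4-\xi^2+1$.
This is equation~(\ref{e:LY}). It does not follow from the generalised
bootstrap, because $\Delta$ vanishes at $s=3$ and $\Delta_B$ does not.

\subsection{The ordinary bootstrap}

The generalised bootstrap can be assembled from the ordinary fusing
equations~\cite{FKS,Mthesis}. We can now show that nothing is lost in doing so.

\begin{theorem}
\label{t:fuse}
Let $c_a\in R$, and suppose that $\prod_a c_a\cdot S_{ab}=1$ for every $b$ at
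some irrational $B$. Then $\sum_a c_ae_a=0$ in $Q$. In particular, at any
coupling, every solution of~(\ref{e:gb}) obeys all the fusing bootstrap
equations, and also $F_{ab}(\T+i\pi)F_{\bar ab}(\T)=1$.
\end{theorem}

\begin{pf}
In the situation of Lemma~\ref{l:cyc}, write $\sum c_ae_a=c\,e_o$. Taking $b=o$
gives $c\cdot S_*=1$, so $c\in\Delta\Lambda$ as above. As $\Lambda$ is free over
$R$, we have $c\in\Delta R$.

For $d_n$ with $n$ even, write $\sum c_ae_a=c\,e_n+c'e_-$. Since
$S_{1,n-1}=S_{1n}$, taking $b=1$ gives $c\in T_{n-1}R$. Taking $b=n$ then gives
$c'\cdot(S_{nn}/S_{n-1,n})=1$. Here $M_{nn}-M_{n-1,n}=1/w$, so the same argument
with $w$ in place of $\Delta$ gives $c'\in wR$.

The fusing equations have shifts which are fixed integer combinations of $\T_h$
and $\T_H$, and hold for every spectator $b$~\cite{FKS}. The same is true of
crossing combined with unitarity. The first part therefore applies to them.
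\end{pf}

For simply-laced algebras this is close to Dorey's description of fusings by
roots~\cite{Dorey91}, and has an analogue in Butler's theorem that almost split
sequences generate the relations in a Grothendieck group~\cite{Butler}. As an
illustration, the 1792 fusing equations checked in~\cite{AK} for each $e_8$
solution all follow from one equation for its seed.

\subsection{Multi-linear identities}

We turn to the second conjecture. Number the nodes of $f_4$ along the chain, so
that 1 and 2 are short. (These are the nodes called $1,3,4,2$
in~\cite{Mthesis}.)

\begin{theorem}
\label{t:multi}
Let $B$ be irrational. The identities whose shifts are integer multiples of
$\T_H$ are generated over $\Z[\qb^{\pm1}]$ by the multi-linear identities, with
two exceptions. For $d_n$ with $n$ even one must add the two
identities~(\ref{e:extra}), and for $f_4$ one must add
\begin{multline}
S_{23}(\T+\T_H)\,S_{23}(\T-\T_H)\\
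=S_{34}(\T)\,S_{12}(\T+\T_H)\,S_{12}(\T-\T_H)\,
S_{14}(\T+2\T_H)\,S_{14}(\T-2\T_H)\,.
\label{e:f4}
\end{multline}
These additions are both necessary and sufficient.
\end{theorem}

\begin{pf}
Let $c_{ab}\in\Z[\qb^{\pm1}]$. Since $\epsilon$ can be cancelled
in~(\ref{e:crit}), these coefficients give an identity exactly when
$\sum c_{ab}M_{ab}\in R$. But $M$ vanishes both as $q\to0$ and as $q\to\infty$,
so the condition is simply
\begin{equation}
\sum c_{ab}M_{ab}=0\,.
\label{e:lin}
\end{equation}

In the self-dual cases $M$ depends only on $w$, which is algebraically
independent of $\qb$. Each power of $\qb$ therefore gives an identity by itself,
and we may take the $c_{ab}$ to be integers. Let $Q_0$ be the $\Z[w]$-module
defined by~(\ref{e:rel}). It is just $\Z^r$ with $w$ acting as $G$, so
$\Sym Q_0$ consists of the integer combinations of the $e_ae_b$ modulo the
multi-linear identities. Extending the coefficients from $\Z[w]$ to $\Lambda$
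loses nothing, as $\Lambda$ is free over $\Z[w]$. The result now follows from
Theorem~\ref{t:all}, together with the fact that $w$
annihilates~(\ref{e:extra}).

In the nonsimply-laced cases, number the chain so that nodes $1,\dots,k$ are
short. Writing $K_{i..j}$ for the block of $K$ on the nodes $i,\dots,j$, the
cofactor formula gives
\begin{equation}
\Delta M_{ab}=[t_b]\,\det K_{1..a-1}\,\det K_{b+1..r}\,,\qquad a\le b\,.
\label{e:cof}
\end{equation}
We claim that the $2r-1$ entries in the first row and last column are linearly
independent over $\Z[\qb^{\pm1}]$. One of them, $\Delta M_{1r}$, has degree 0 in
$q$. For each $0<m<r$, two have degree $m$, namely $\Delta M_{m+1,r}$ and
$\Delta M_{1,r-m}$. The ratios of their coefficients of $q^m$ and $q^{-m}$ are
$\qb^{2(t_1+\dots+t_m)}$ and $\qb^{2(t_{r-m+1}+\dots+t_r)}$ respectively. These
differ, so the terms of highest degree in a linear combination cannot cancel.

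The multi-linear identity for nodes $i<j$ of equal length is
\begin{equation}
\bigl(e_{i+1}+[G_{i,i-1}]\,e_{i-1}\bigr)e_j=e_i\bigl(e_{j+1}+e_{j-1}\bigr)\,,
\qquad e_0=e_{r+1}=0\,.
\end{equation}
For short nodes we solve it for $e_{i+1}e_j$, which lowers the smaller index.
For long nodes we solve it for $e_ie_{j-1}$, which raises the larger one.
Repeating this leaves the first row, the last column, and those $e_ae_b$ with
$2\le a\le k<b\le r-1$. For $b_n$, $c_n$ and $g_2$ there are none of the last
kind, and the claim above completes the proof.

For $f_4$ there is one, $e_2e_3$. From~(\ref{e:cof}),
\begin{equation}
\Delta M_{12}=w_2^2-1\,,\quad \Delta M_{14}=[2]\,,\quad
\Delta M_{23}=[2]w_1w_2\,,\quad \Delta M_{34}=[2](w_1^2-1)\,,
\end{equation}
so~(\ref{e:conic}) says that
$[2]M_{23}=M_{34}+[2]M_{12}+(\qb^2+\qb^{-2})M_{14}$. This is~(\ref{e:f4}). It
cannot follow from the two multi-linear identities, which involve only elements
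with $a+b$ even. Using it to eliminate $e_3e_4$ leaves seven elements. Their
span contains the seven independent ones found above, so they are independent
too.
\end{pf}

\section{The general solution}

We now look for every set of non-zero meromorphic functions which
obeys~(\ref{e:gb}) and is symmetric and unitary, meaning that $F_{ab}=F_{ba}$
and $F_{ab}(\T)F_{ab}(-\T)=1$. By Theorem~\ref{t:fuse} these are also crossing
symmetric, and they make up the full CDD ambiguity of the bootstrap. No growth
condition is imposed.

\begin{theorem}
\label{t:sol}
Except for $d_n$ with $n$ even, the solutions are precisely
$F_{ab}=(P_aP_b)\cdot f$ with
\begin{equation}
f=\sigma\;\nabla\cdot\Bigl(\sinh^{\ell}\tfrac{\T}{2}\;\Psi(\cosh\T)\Bigr)\,,
\qquad \sigma^{\Delta(0)}=(-1)^\ell\,,
\label{e:sol}
\end{equation}
where $\sigma=\pm1$, $\ell\in\{0,1\}$, and $\Psi$ is any non-zero meromorphic
function on $\C$.

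For $d_n$ with $n$ even, a solution is specified by three independent functions,
$F_{nn}$, $F_{nn}/F_{n-1,n}$ and $F_{nn}F_{n-1,n-1}/F_{n-1,n}^2$. The first is
any function of the form~(\ref{e:sol}). The other two are any functions of that
form with $\Delta$ replaced by $w$, $v=z$ and $g=h$.
\end{theorem}

\begin{pf}
By Lemma~\ref{l:cyc} and~(\ref{e:deven}), a symmetric solution is the same thing
as one, or three, solutions of a scalar equation $\Delta\cdot f=1$. The
coefficients which give the $F_{ab}$ in terms of these are invariant under $*$,
so $F$ is unitary exactly when each $f$ is.

Let $\Phi$ denote the bracket in~(\ref{e:sol}). It changes by $(-1)^\ell$ under
both $\T\to\T+2\pi i$ and $\T\to-\T$. Hence
$\Delta\cdot f=\sigma^{\Delta(0)}(-1)^\ell$. Since $\nabla(0)=0$ and
$\nabla^*=-u^{-2}\nabla$, the function $\nabla\cdot\Phi$ is periodic and
unitary. So~(\ref{e:sol}) is always a solution.

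Conversely, let $f$ be a unitary solution. We deal first with its divisor of
zeroes and poles on $\C/2\pi i\Z$, taking one orbit of $v$ at a time.
By~(\ref{e:exact}) this divisor is $\nabla\phi$, where $\phi$ is unique modulo
$\Delta$, and unitarity says that $\phi^*\equiv\phi$. We can choose $\phi$ so
that $\phi^*=\phi$ exactly. To see this, let $N$ be the degree of $\Delta$ in
$v+v^{-1}$. There are three cases.
\begin{itemize}
\item If reflection exchanges two orbits, choose $\phi$ on one of them and
reflect it.
\item On the orbit of $i\pi/2g$, the powers $v^k$ with $k$ half an odd integer
and $|k|<N$ form a basis modulo $\Delta$. Reflection permutes them, so the
representative in this basis is invariant.
\item On the orbit of 0, write $\phi\equiv\phi_0+\phi_1v$, with $\phi_0$ and
$\phi_1$ polynomials in $v+v^{-1}$ of degree less than $N$. This form is unique,
and reflection changes the sign of $\phi_1$. Hence $\phi_1=0$.
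\end{itemize}
Thus $\phi$ is an integer combination of pairs of points $\pm\eta$, together
with $\ell=0$ or 1 further copies of the origin. Its support is discrete, since
orbits are finite. Each pair is the divisor of $\cosh\T-\cosh\eta$, so
Weierstrass' theorem provides a $\Psi$ for which $\Phi$ has divisor $\phi$.

The quotient $E=f/(\nabla\cdot\Phi)$ is now periodic, unitary, entire and free of
zeroes. We may write $E=\exp\bigl(m\T+\sum_{s\in\Z}\psi_se^{s\T}\bigr)$. Since
$\Delta\cdot E$ is constant and $\Delta(0)\neq0$, we have $m=0$, and
$\Delta(s)\psi_s=0$ for $s\ne0$. Unitarity gives $\psi_{-s}=-\psi_s$ for
$s\neq0$, and $e^{\psi_0}=\pm1$, which we call $\sigma$. Where $\Delta(s)=0$, the
function $\nabla(s)$ is odd and takes finitely many values, none of them zero.
The sum $\sum_{\Delta(s)=0}\psi_se^{s\T}/\nabla(s)$ is therefore entire, even and
periodic, and so is an entire function of $\cosh\T$. Absorbing its exponential
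into $\Psi$ gives~(\ref{e:sol}).
\end{pf}

The choices of $\Psi$ without zeroes or poles give the exponential CDD factors
discussed in~\cite{SZ}. It is also worth noting how little the nonsimply-laced
answers depend on the algebra. For $b_n$ and $c_n$, \emph{any} unitary,
crossing-symmetric function extends uniquely to a solution. For $f_4$ and
$g_2$, the same is true of any unitary solution of~(\ref{e:LY}).

\section{Perturbation theory}

\subsection{The assumptions}

Given so much freedom, why should the Lagrangian select~(\ref{e:prod})?
In~\cite{Mthesis} the generalised bootstrap is used to fix the exponents
$m_{ab}(x,y)$, once the form of the blocks has been granted. Here we shall
recover the blocks as well.

Take an untwisted algebra or $a_{2n}^{(2)}$, and let $F_{ab}=1+O(\beta^2)$ be a
formal power series in $\beta^2$ with meromorphic coefficients. We suppose that
it is symmetric and unitary, and obeys~(\ref{e:gb}). In the self-dual cases only
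$\T_h+\T_H=i\pi/h$ appears in that equation. In the others the fusing angles
float, and we take $\T_H$ to be a non-zero series with no constant term, with
$\T_h=(i\pi-H\T_H)/h$. Shifts by such series are defined by Taylor expansion. A
series is called \emph{regular} at a point if all its coefficients are
holomorphic there. Our assumptions are these.
\begin{itemize}
\item[(A1)] In the strip $0\le\mathrm{Im}\,\T\le\pi/h$, each coefficient of
$F_{ab}-1$ is holomorphic except at $0$ and $i\pi/h$, and tends uniformly to zero
at infinity.
\item[(A2)] $\bigl(\T-\T_h-\min(t_a,t_b)\T_H\bigr)F_{ab}$ is regular at $i\pi/h$.
\item[(A3)] At $\T=0$, the series $F_{ab}$ for $a\neq b$ and
$\T(1-F_{aa})/(1+F_{aa})$ are regular.
\end{itemize}

The third is the usual effective-range behaviour at threshold for a theory with
no backward scattering. The second allows a simple pole at the exact fusing
angle of neighbouring particles. The singularities permitted by the first two
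are those expected from the Coleman-Thun mechanism~\cite{CT}. Classical fusing
angles are multiples of $\pi/h$~\cite{BCDS,FLO}, and so the following lemma
applies. It is modelled on the geometrical arguments of~\cite{BCDS}
and~\cite[section 3.3]{Mthesis}.

\begin{lemma}
Suppose every angle of every mass triangle is at least $\pi/h$. For
$0<\alpha\le\pi/h$, an on-shell diagram for $ab\to ab$ at $\T=i\alpha$ either has
no three-point vertices, or is the exchange of a single particle at
$\alpha=\pi/h$.
\end{lemma}

\begin{pf}
Draw the diagram in the plane, with each line parallel to its momentum. Choose a
generic direction $\omega$, and look at the vertex furthest in that direction.
Its internal lines point backwards, so by momentum conservation it carries an
external leg. Suppose it carries only one, leaving in the direction $\gamma$.
The two internal lines then bound a sector, of opening less than $\pi$, which
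contains the directions $\gamma+\pi\pm\pi/h$. This sector points backwards, so
$|\omega-\gamma|<\pi/2-\pi/h$.

The external legs have directions $0$, $\alpha$, $\pi$ and $\pi+\alpha$, and none
of these meets the condition if $\pi/2<\omega<\pi/2+\alpha$. The furthest vertex
therefore carries two external legs. It cannot carry three, as no two lines at a
vertex are collinear. The same holds for the direction $\omega+\pi$. If these two
vertices are removed, what remains has only two external lines, which are
collinear. Taking $\omega$ nearly perpendicular to them shows that it has no
vertices. The diagram is thus a single exchange, with a mass triangle having an
angle $\alpha$ or $\pi-\alpha$. This forces $\alpha=\pi/h$.
\end{pf}

The lemma serves only to motivate (A1) and (A2), and is not used below.

\subsection{Uniqueness}

\begin{theorem}
\label{t:pert}
Under \textup{(A1)--(A3)}, either $F=1$, or $F$ is the expansion of the Toda
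S-matrix~(\ref{e:prod}) for some formal series $B=O(\beta^2)$. In the
nonsimply-laced cases this is the same $B$ as appears in $\T_H$.
\end{theorem}

\begin{pf}
We use two facts about series near a point $\zeta=0$. First, a regular series
$\zeta+O(\beta^2)$ can be factorised, order by order, as $(\zeta-\kappa)V$. Here
$\kappa=O(\beta^2)$ is independent of $\zeta$, and $V=1+O(\beta^2)$ is regular.
We write $\simeq$ for equality up to such a factor $V$. Second, if
$\prod_i(\zeta-\kappa_i)/(\zeta-\kappa_i')\simeq1$, then the product is exactly
1, because its logarithm contains only negative powers of $\zeta$.

By (A3), $F_{aa}=(\T-k_a)/(\T+k_a)$ with $k_a$ regular, and unitarity makes
$k_a$ even. Together with (A2), this gives
\begin{equation}
F_{ab}(\zeta)\simeq\left(\frac{\zeta-\kappa_a}{\zeta+\kappa_a}
\right)^{\delta_{ab}},\qquad
F_{ab}\bigl(\T_h+\min(t_a,t_b)\T_H+\zeta\bigr)\simeq
\frac{\zeta-\rho_{ab}}{\zeta}\,,
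\label{e:local}
\end{equation}
for some constants $\kappa_a$ and $\rho_{ab}=\rho_{ba}$. We insert these
into~(\ref{e:gb}) near $\T=0$, using unitarity for the second factor on the left.
With $\tau=(t_a-\min(t_a,t_b))\T_H$, the result is the exact equation
\begin{equation}
\frac{(\zeta+\tau-\rho_{ab})(\zeta-\tau)}{(\zeta-\tau+\rho_{ab})(\zeta+\tau)}=
\prod_{j}\frac{\zeta+j\T_H-\kappa_b}{\zeta+j\T_H+\kappa_b}\,,
\label{e:match}
\end{equation}
where $j$ takes the $G_{ab}$ values $1-G_{ab},3-G_{ab},\dots,G_{ab}-1$. The terms
in $1/\zeta$ give $\rho_{ab}=G_{ab}\kappa_b$. Since $\rho$ is symmetric and the
diagram is connected, $\kappa_a=t_a\kappa$ for a single series $\kappa$.

Suppose that $\kappa\ne0$. We claim that $\kappa=2\T_H$. In the self-dual cases
this is just the definition of $B$. Otherwise, take $a$ long and $b$ a short
neighbour, so that $\tau=(\rv-1)\T_H$. Neither $\tau$ nor $\rho_{ab}$ is zero, so
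the left-hand side of~(\ref{e:match}) vanishes at $\zeta=\tau$. Hence
$\kappa=\tau+j\T_H$ for some $j$. This leaves $\kappa=2\T_H$ or, when $\rv=3$,
$\kappa=4\T_H$. The latter would give three uncancelled zeroes on the right,
against at most two on the left.

Next we check that $S$ has the same local data. Expanding $M$ in $q$ gives
\begin{equation}
M_{ab}=q\,\qb^{\,t_a}[t_a]\,\delta_{ab}
+q^2\,\qb^{\,t_a+t_b}[G_{ab}][t_b]+O(q^3)\,.
\end{equation}
The only singular factors of~(\ref{e:prod}) near $\T=0$ are the
$\langle0,y\rangle$. These come from the blocks with $x=1$, and telescope to
$\langle0,2t_a\rangle^{-\delta_{ab}}$. The only ones near $i\pi/h$ are the
$\langle1,y\rangle$, from the blocks with $x=2$. They occur only for neighbours,
where $[G_{ab}][t_b]=[t'']$, and telescope to
$\langle1,t'\rangle/\langle1,t'+2t''\rangle$. Here $t'$ and $t''$ are the smaller
and larger of $t_a$ and $t_b$. So $S$ obeys~(\ref{e:local}) with
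$\kappa_a=2t_a\T_H$ and $\rho_{ab}=2G_{ab}t_b\T_H$, exactly as $F$ does.

The ratios $F_{ab}/S_{ab}$ are therefore regular throughout the strip, and by
unitarity for $|\mathrm{Im}\,\T|\le\pi/h$. If they are not all 1, let $Y_{ab}$ be
their coefficients at the lowest order where one of them differs from 1. These
satisfy
\begin{equation}
Y_{ab}(\T+i\pi/h)+Y_{ab}(\T-i\pi/h)=\sum_lG_{al}Y_{lb}(\T)\,.
\end{equation}
This recursion extends their holomorphy and decay to every horizontal strip. It
is the additive form of~(\ref{e:gb}) at $B=0$, so it also makes them
$2\pi i$-periodic. By Liouville's theorem they vanish, which is a contradiction.
Hence $F=S$. If $\kappa=0$, the same argument applied to $F$ itself gives $F=1$.
\end{pf}

No assumption was made about poles beyond $i\pi/h$. All the other bound-state
poles, the higher-order poles and the coupling-dependent zeroes come out as
consequences.

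\section{Summary}

\quot{Begin at the beginning \ldots\ and go on till you come to the end: then
stop.}{Lewis Carroll}

We have found that the generalised bootstrap is equivalent to one scalar
equation, $\Delta\cdot f=1$, in which the coupling does not appear. The only
exception is $d_n$ with $n$ even, where the two conserved charges of spin $h/2$
bring in two more functions.

This settles both conjectures of~\cite{Mthesis}. The generalised bootstrap
accounts for all multiplicative identities, once it is supplemented
by~(\ref{e:extra}) for even $d_n$ and by $\Delta_B\cdot S_*=1$ at rational
coupling. At irrational coupling, the multi-linear identities account for all
those with shifts in $\T_H$ alone, apart from~(\ref{e:extra})
and~(\ref{e:f4}). The same reduction gives the general solution~(\ref{e:sol}).

In perturbation theory, the behaviour of the amplitudes in the thin strip
$0\le\mathrm{Im}\,\T\le\pi/h$ is enough to select the Toda solution at every
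order. This is not yet a derivation from the Lagrangian. That would need a proof
of the bootstrap and of (A1)--(A3) from the Feynman rules, together with a
calculation of $B(\beta)$. We have also not treated the weak-coupling expansion
of the twisted algebras other than $a_{2n}^{(2)}$, which is an expansion about
$B=2$.

\begin{thebibliography}{99}

\bibitem{RTV} F. Ravanini, R. Tateo and A. Valleriani, \emph{Dynkin TBA's},
Int. J. Mod. Phys. {\bf A8} (1993) 1707.

\bibitem{Mletter} P. Mattsson, \emph{S-matrix identities in affine Toda field
theories}, Phys. Lett. {\bf B468} (1999) 233, \texttt{hep-th/9908184}.

\bibitem{Mthesis} P.A. Mattsson, \emph{Integrable quantum field theories, in the
bulk and with a boundary}, PhD thesis, Durham (2000), \texttt{hep-th/0111261}.

\bibitem{FKS} A. Fring, C. Korff and B.J. Schulz, \emph{On the universal
representation of the scattering matrix of affine Toda field theory},
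Nucl. Phys. {\bf B567} (2000) 409, \texttt{hep-th/9907125}.

\bibitem{Khastgir} S.P. Khastgir, \emph{S-matrices and bi-linear sum rules of
conserved charges in affine Toda field theories}, Phys. Lett. {\bf B451} (1999)
68.

\bibitem{Ahn} C. Ahn, \emph{Massless S-matrix bootstraps and RG flows}, JHEP
{\bf 12} (2025) 103.

\bibitem{AK} C. Ahn and M. Kim, \emph{UV completion of 2D Ising CFT: a golden
$E_8$ massless S-matrix}, \texttt{arXiv:2606.28783}.

\bibitem{ABE} C. Ahn, Z. Bajnok and S. Elek, \emph{New RG flows between
non-unitary CFTs from exact massless scattering theories},
\texttt{arXiv:2608.24385}.

\bibitem{AKR} C. Ahn, S. Kostadinovic and F. Ravanini, \emph{Root systems and
minimal RG flows to $c=1$ CFTs}, \texttt{arXiv:2610.08938}.

\bibitem{DP} P. Dorey and D. Polvara, \emph{Tree level integrability in 2d
quantum field theories and affine Toda models}, JHEP {\bf 02} (2022) 199.

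\bibitem{FP} M. Fabri and D. Polvara, \emph{One-loop elastic amplitudes from
tree-level elasticity in 2d}, \texttt{arXiv:2402.12087}; \emph{One-loop
integrability with shifting masses}, \texttt{arXiv:2411.15080}.

\bibitem{Blanchfield} R.C. Blanchfield, \emph{Intersection theory of manifolds
with operators with applications to knot theory}, Ann. Math. {\bf 65} (1957) 340.

\bibitem{AFZ} A.E. Arinshtein, V.A. Fateev and A.B. Zamolodchikov, \emph{Quantum
S-matrix of the (1+1)-dimensional Todd chain}, Phys. Lett. {\bf B87} (1979) 389.

\bibitem{BCDS} H.W. Braden, E. Corrigan, P.E. Dorey and R. Sasaki, \emph{Affine
Toda field theory and exact S-matrices}, Nucl. Phys. {\bf B338} (1990) 689.

\bibitem{CM} P. Christe and G. Mussardo, \emph{Elastic S-matrices in (1+1)
dimensions and Toda field theories}, Int. J. Mod. Phys. {\bf A5} (1990) 4581.

\bibitem{DGZ} G.W. Delius, M.T. Grisaru and D. Zanon, \emph{Exact S-matrices for
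nonsimply-laced affine Toda theories}, Nucl. Phys. {\bf B382} (1992) 365.

\bibitem{CDS} E. Corrigan, P.E. Dorey and R. Sasaki, \emph{On a generalised
bootstrap principle}, Nucl. Phys. {\bf B408} (1993) 579.

\bibitem{Dorey93} P. Dorey, \emph{A remark on the coupling dependence in affine
Toda field theories}, Phys. Lett. {\bf B312} (1993) 291.

\bibitem{Oota} T. Oota, \emph{q-deformed Coxeter element in non-simply laced
affine Toda field theories}, Nucl. Phys. {\bf B504} (1997) 738.

\bibitem{FR} E. Frenkel and N. Reshetikhin, \emph{Deformations of
$\mathcal W$-algebras associated to simple Lie algebras}, Comm. Math. Phys.
{\bf 197} (1998) 1.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, New York 1995.

\bibitem{Dorey91} P. Dorey, \emph{Root systems and purely elastic S-matrices},
Nucl. Phys. {\bf B358} (1991) 654.

\bibitem{Butler} M.C.R. Butler, \emph{Grothendieck groups and almost split
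sequences}, Lecture Notes in Math. {\bf 882} (1981) 357.

\bibitem{SZ} F.A. Smirnov and A.B. Zamolodchikov, \emph{On space of integrable
quantum field theories}, Nucl. Phys. {\bf B915} (2017) 363.

\bibitem{CT} S. Coleman and H.J. Thun, \emph{On the prosaic origin of the double
poles in the sine-Gordon S-matrix}, Comm. Math. Phys. {\bf 61} (1978) 31.

\bibitem{FLO} A. Fring, H.C. Liao and D.I. Olive, \emph{The mass spectrum and
coupling in affine Toda theories}, Phys. Lett. {\bf B266} (1991) 82.

\end{thebibliography}
\end{document}
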